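# The Price of Unknown Incentives in Strategic Classification Is $e/(e-1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online classification against agents who game the deployed classifier according to utilities that the learner does not know. In the spam model, where negative agents manipulate and positive agents are honest, we determine exactly how close the learner can come to the best linear classifier in hindsight. First, we give an algorithm that makes $e/(e-1)\approx1.58$ times as many mistakes as that classifier, plus $O(d\sqrt T)$ on $d$ Boolean features. It assumes nothing about the agents' costs and uses no oracle. Second, we prove that every learner, whatever its computational power, needs a number of rounds superpolynomial in $d$ to achieve any smaller constant. In particular, Stackelberg regret $\mathrm{poly}(d)\,T^{1-\Omega(1)}$ is impossible. Finally, we show that the optimal constant is $2$ against adversarial agents, and that a learner restricted to deploying linear classifiers achieves no constant at all.

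## 1 Introduction

A spam filter faces senders who rewrite their messages to get past it. Its designer does not know which rewrites a sender can make or what they cost, and the answers differ from one sender to the next. The designer sees the message that was sent and, later, whether it was spam. How well can such a filter be learned?

Chen, Liu and Podimata [1] posed this question for linear classifiers, binary loss and agents with unknown utilities. They measured performance by *Stackelberg regret*, which compares the learner with the best fixed classifier when the agents respond to that classifier. Their algorithm needs an oracle for certain observation probabilities, and its data-dependent bound can be linear in the horizon $T$, as noted in [2].

We show that the problem has a sharp answer of a different form. Not knowing the agents' incentives costs a *multiplicative* factor, and this factor is exactly $e/(e-1)$.

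**Our Contributions.**

- We give an algorithm, QUORUM, that makes at most $\frac{e}{e-1}\mathrm{OPT}+O(\sqrt{T\ln|\mathcal H|})$ expected mistakes against spammers with arbitrary private costs. Here $\mathrm{OPT}$ is the Stackelberg loss of the best classifier in a finite class $\mathcal H$. The result extends to halfspaces with a margin and to Littlestone classes (Sec. 4).
- We prove that the constant is optimal, already for halfspaces and i.i.d. agents. For every smaller constant, the additive term is $\Omega(T)$ up to $T=\exp(\Omega((\ln d/\ln\ln d)^2))$. For suitable finite classes it is $\Omega(T)$ up to $T=|\mathcal H|^{\Omega(1)}$ (Sec. 5).
- We determine what happens in the neighboring models, as shown below.

| Agents | Deployed classifiers | Benchmark | Optimal ratio |
|---|---|---|---|
| spam model | arbitrary | Stackelberg loss | $e/(e-1)$ |
| all rational | arbitrary | strategic loss (Def. 3.2) | $e/(e-1)$ |
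| all adversarial | arbitrary | Stackelberg loss | $2$ |
| spam model | halfspaces | Stackelberg loss | unbounded in $d$, at most $O(d)$ |
| all rational | arbitrary | Stackelberg loss | none (essentially [3]) |

**Our Techniques.**

- Sampling a classifier from exponential weights does not give the usual guarantee, because the agent sees the sample before responding. We instead publish a weighted vote with a *random quorum*. After a mistake we penalize the erring voters in inverse proportion to their total weight.
- For the lower bound we build *ladders* of manipulations. A few spammers defeat every reasonable filter. Their reports fill in exactly the points that the other spammers cannot reach, so the pooled reports say almost nothing about the best filter.
- To make the best filter linear, we approximate a pairwise independent hash function by a halfspace in a lifted space.

**Related Work.** Strategic classification was introduced in [4], and its online version in [5]. For separable data, the Strategic Perceptron [6] handles $\ell_2$ and weighted $\ell_1$ costs that all agents share. When a manipulation graph is known, sublinear Stackelberg regret is possible [7], and the optimal rate is $O(\sqrt{T\ln|\mathcal H|})$ [2]. Graphs from a known family are treated in [8, 9].

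Two papers are closest to ours. Shao, Blum and Montasser [3] consider unknown personalized manipulations in the realizable case. They prove a $\tilde\Omega(|\mathcal H|)$ lower bound when agents of both labels manipulate. Montasser, Hanneke and Srebro [10] use Weighted Majority [11] to obtain a factor $2$ against unknown perturbation sets. To our knowledge, $2$ was the best known ratio in the spam model, and no lower bound above $1$ was known for randomized learners.

Approximating parity by a threshold of a polynomial of degree $O(\sqrt n)$ is an idea from [12], also used in [13, 14]. In [13] it gives computational hardness of agnostic learning. Our lower bounds are information-theoretic, because an agent reveals only its first successful manipulation.

## 2 Model and Preliminaries

Let $\mathcal X\subseteq\mathbb R^d$. A classifier is a map $f:\mathcal X\to\{-1,+1\}$, and it *accepts* $z$ if $f(z)=+1$. A halfspace is a classifier $z\mapsto\operatorname{sgn}\langle\alpha,(z,1)\rangle$, where $\operatorname{sgn}(0)=+1$.

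**Interaction Protocol.** In each round $t=1,\dots,T$:

1. Nature picks an agent with true features $x_t$, label $y_t\in\{-1,+1\}$ and a private utility.
2. The learner draws a classifier $f_t$ and publishes it.
3. The agent reports $z_t=r_t(f_t)$, its response to $f_t$.
4. The learner observes $(z_t,y_t)$ and suffers $\ell_t(f_t)$, where $\ell_t(f)=\mathbf 1\{f(r_t(f))\ne y_t\}$.

We write $M_T=\sum_t\ell_t(f_t)$ for the number of mistakes.

**Agents' Behavior.** Agent $t$ has a value for being accepted and a cost for each report. The cost is zero at $x_t$ and positive elsewhere. The agent's *reach set* $A_t\ni x_t$ consists of the reports that cost less than the value. The learner knows nothing about $A_t$.

- A *rational* agent reports an accepted point of $A_t$ if one exists, and $x_t$ otherwise.
- An *honest* agent has $A_t=\{x_t\}$.
- An *adversarial* agent reports a misclassified point of $A_t$ if one exists, and $x_t$ otherwise.

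In the *spam model*, negative agents are rational and positive agents are honest. Our upper bounds allow any choice among the eligible points. In our lower bounds, reach sets are finite and agents choose the unique cheapest eligible point.

**Model Comparison with Other Strategic Classification Works.** Spam is the running example of [1]. The restriction of manipulation to negative agents comes from [5], which studies convex surrogate losses and structured costs.

The agents of [1] move by at most $\delta$. Our upper bounds need no such limit. Our lower bounds live on the cube $\{0,1\}^d$, which we may rescale to $\{0,\delta/\sqrt d\}^d$, so they hold in the model of [1] for every $\delta\in(0,1]$. Unlike [1], we let the learner deploy nonlinear classifiers. Theorem 5.2 shows that this is necessary. Unlike the attack oracle of [10], each agent responds only once.

## 3 Stackelberg versus Strategic Loss

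**Definition 3.1 (Stackelberg).** For a class $\mathcal H$, let $\mathrm{OPT}_T=\min_{h\in\mathcal H}\sum_t\ell_t(h)$. The Stackelberg regret is $\mathbb E[M_T]-\mathrm{OPT}_T$.

**Definition 3.2 (Strategic loss [15]).** For a rational agent, let $\bar\ell_t(h)=\ell_t(h)$ if $y_t=-1$, and $\bar\ell_t(h)=\mathbf 1\{h(x_t)=-1\}$ if $y_t=+1$.

The strategic loss gives a comparator no credit for positive agents who must manipulate to be accepted. In the spam model, $\bar\ell_t=\ell_t$.

Let $\mathcal H$ be the class of all halfspaces on $\{0,1\}^d$. Call a ratio $c$ *attainable* if there are a constant $C$ and, for all $d$ and $T$, a learner such that
$$\mathbb E[M_T]\le c\cdot\mathrm{OPT}_T+Cd^CT^{1-1/C}$$
on every sequence of agents. The requirement of polynomial dependence on $d$ matters: a bandit algorithm over $\mathcal H$ has ratio $1$, with an additive term exponential in $d$.

**Theorem 3.3 (Main).** *In the spam model, a ratio $c$ is attainable if and only if $c\ge e/(e-1)$. The same holds when all agents are rational and $\mathrm{OPT}_T$ is defined by the strategic loss.*

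This follows from Corollary 4.2 and Theorem 5.1. When positive agents also manipulate, a change of benchmark is unavoidable. The next proposition adapts the lower bound of [3] to halfspaces and is proved in Appendix A.

**Proposition 3.4.** *If agents of both labels are rational and $T\le(2^d-1)/4$, then for every learner there is a sequence on $\{0,1\}^d$ with $\mathrm{OPT}_T=0$ and $\mathbb E[M_T]\ge T/4$.*

## 4 The QUORUM Algorithm

For an integer $k\ge2$, put
$$\kappa_k=(1-1/k)^k,\qquad c_k=\frac1{1-\kappa_k}.$$
Also put $\kappa_\infty=1/e$ and $c_\infty=e/(e-1)$. The numbers $c_k$ increase from $c_2=4/3$ to $c_\infty$.

**Theorem 4.1.** *Let $\mathcal H$ be finite, $\eta\in(0,1/4]$ and $k\in\{2,3,\dots,\infty\}$. Suppose that all agents are rational and that $|A_t|\le k$ for every negative agent, with no restriction if $k=\infty$. Then, for every $h\in\mathcal H$, QUORUM satisfies*
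$$\mathbb E[M_T]\le\frac{c_k}{1-2\eta}\,\mathbb E\sum_{t=1}^T\bar\ell_t(h)+\frac{\ln|\mathcal H|}{\eta}.$$
*Each agent may be chosen as a function of all previous rounds.*

**Algorithm Overview.** Every $h\in\mathcal H$ starts with weight $1$. In round $t$:

1. Let $p_t(z)$ be the fraction of the total weight on classifiers that accept $z$.
2. Draw $U_t$ uniformly from $[\kappa_k,1]$, and set the quorum $\theta_t=\eta+(1-2\eta)U_t$.
3. Publish the classifier $f_t$ that accepts $z$ if and only if $p_t(z)\ge\theta_t$.
4. If $f_t(z_t)\ne y_t$, let $\psi_t$ be the fraction of the weight on classifiers with $h(z_t)\ne y_t$. Multiply each of their weights by $1-\eta/\psi_t$.

The algorithm is information-theoretic, like that of [1]: it stores one weight per classifier.

*Proof Sketch of Theorem 4.1.* Take $k=\infty$ and ignore terms of order $\eta$. Each mistake shrinks the total weight by a factor $1-\eta$. Hence $M_T$ is at most $\ln|\mathcal H|/\eta$ plus a charge of $1/\psi_t$ for each mistake that $h$ shares.

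Suppose the quorum is uniform on $[\kappa,1]$. A positive agent with vote $p$ is rejected with probability at most $(1-p)/(1-\kappa)$, and then $\psi_t=1-p$. Its expected charge is at most $1/(1-\kappa)$. A successful spammer has $\psi_t\ge\theta_t$, so its expected charge is at most $\ln(1/\kappa)/(1-\kappa)$. The two bounds agree at $\kappa=1/e$. The full proofs for this section are in Appendix B. $\square$

For $\gamma\in(0,1]$ and $\alpha\in[-1,1]^{d+1}$, the *$\gamma$-margin loss* of $\alpha$ counts a positive agent if $\langle\alpha,(x_t,1)\rangle<\gamma$. It counts a negative agent if $\langle\alpha,(z,1)\rangle>-\gamma$ for some $z\in A_t$.

**Corollary 4.2.** *On every sequence of rational agents, suitable tunings of QUORUM give*
$$\mathbb E[M_T]\le\tfrac e{e-1}B+9\sqrt{\Lambda T}\qquad\text{and, for }\varepsilon\in(0,1],\qquad\mathbb E[M_T]\le\big(\tfrac e{e-1}+\varepsilon\big)B+\frac{8\Lambda}\varepsilon$$
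*in each of the following cases.*

1. *$\mathcal X=\{0,1\}^d$, $B$ is the least total strategic loss of a halfspace, and $\Lambda=(d+1)^2$.*
2. *$\mathcal X\subseteq[0,1]^d$, $B$ is the least total $\gamma$-margin loss, and $\Lambda=(d+1)\ln(2+2(d+1)/\gamma)$.*
3. *$B$ is the least total strategic loss in a class of Littlestone dimension $L\ge1$, and $\Lambda=L\ln(T+1)$.*

The same update gives the other upper bounds in the table. Part (a) below is the Weighted Majority guarantee of [10, 11].

**Proposition 4.3.** *Let $\mathcal H$ be finite.*

*(a) Against adversarial agents, fixing $U_t=1/2$ gives $M_T\le\frac2{1-2\eta}\mathrm{OPT}_T+\ln|\mathcal H|/\eta$.*

*(b) If $\mathcal H$ consists of halfspaces and the agents are rational, then a learner deploying only halfspaces achieves $M_T\le2(d+2)\big(\min_h\sum_t\bar\ell_t(h)+\ln|\mathcal H|\big)$.*

## 5 Lower Bound

The following bounds apply to all randomized learners, with no limit on computation.

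**Theorem 5.1.** *Fix an integer $k\ge2$ and $1\le c<c_k$. There is $a>0$ such that the following holds for all large $d$ and all $T\le\exp(a(\ln d/\ln\ln d)^2)$. For every learner there is a sequence in the spam model on $\{0,1\}^d$, with $|A_t|\le k+1$, on which*
$$\mathbb E[M_T]\ge c\cdot\mathrm{OPT}_T+aT.$$
*Here $\mathrm{OPT}_T$ refers to halfspaces. Moreover, for every large $N$ there is a class of at most $N$ halfspaces for which the same conclusion holds for all $T\le N^a$.*

Thus spammers with just two possible rewrites already force the ratio $4/3$. The comparator in the proof has integer weights of magnitude at most $d$ and intercept $1/2$. After rescaling the cube, it has margin $\delta/(2d^{3/2})$. So the constant in case 2 of Corollary 4.2 is optimal too.

**Theorem 5.2.** *The first conclusion of Theorem 5.1, without the limit $k+1$ on reach sets, also holds*

*(a) for every $c<2$, against adversarial agents;*

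*(b) for every constant $c$, in the spam model, if the learner deploys only halfspaces.*

*Proof Sketch of Theorem 5.1.* We arrange points in $k$ rungs. A hidden filter accepts a pseudorandom $\tau_j$ fraction of rung $j$, where $\tau_j=(1-1/k)^{k-j}$. A spammer has one rewrite on each of the first $L$ rungs and prefers lower rungs.

A $\tau_1$ fraction of the spammers reach all rungs and use only points that the hidden filter accepts. The others use only points that it rejects. We choose $\Pr[L\ge j]=\tau_1/\tau_j$, so the first kind makes up exactly a $\tau_j$ fraction of those who reach rung $j$. The pooled reports on each rung then look uniform.

Honest messages are distributed like the last rewrite in this uniform picture. The learner therefore errs half the time, while the hidden filter errs at rate $(1-\kappa_k)/2$. The full proofs are in Appendix C. $\square$

Two questions remain open. We do not know whether the horizon in Theorem 5.1 can be made exponential in $d$. We also do not know the optimal ratio when all costs are convex.

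## A Appendix for Section 3

*Proof of Proposition 3.4.* Draw $z^\star$ uniformly from the $2^d-1$ nonzero points of the cube. Labels are independent fair coins. All agents start at the origin and have the same distinct costs, except that negative agents cannot reach $z^\star$. Every other report is within reach. The halfspace that accepts only $z^\star$ makes no mistake.

Compare this with a null run, using the same coins, in which negative agents can also reach $z^\star$. In the null run every classifier errs with probability exactly $1/2$. The two runs agree until a negative agent reports $z^\star$ in the null run. The null run is independent of $z^\star$ and contains at most $T$ reports, so this has probability at most $T/(2^d-1)\le1/4$. Hence $\mathbb E[M_T]\ge T/2-T/4$ on average, and so for some fixed sequence. $\square$

## B Appendix for Section 4

### B.1 Proof of Theorem 4.1

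Let $Y_t(h)=1/(\psi_t-\eta)$ if both $f_t$ and $h$ misclassify $z_t$, and let $Y_t(h)=0$ otherwise.

**Lemma B.1.** *Consider any learner that uses the update in step 4 and has $\psi_t>\eta$ on every mistake. On every run and for every $h\in\mathcal H$,*
$$M_T\le\frac{\ln|\mathcal H|}\eta+\sum_tY_t(h).$$

*Proof.* All weights remain positive. Each mistake multiplies the total weight by $1-\psi_t\cdot\eta/\psi_t=1-\eta$. The final total is at least the final weight of $h$, so
$$|\mathcal H|(1-\eta)^{M_T}\ge\prod_{t:\,Y_t(h)>0}(1-\eta/\psi_t).$$
Take logarithms and use $\xi\le-\ln(1-\xi)\le\xi/(1-\xi)$ for $\xi\in[0,1)$. This gives $\eta M_T\le\ln|\mathcal H|+\eta\sum_tY_t(h)$. $\square$

QUORUM meets the hypothesis. On a false positive, $\psi_t=p_t(z_t)\ge\theta_t>\eta$. On a false negative, $\psi_t=1-p_t(z_t)>1-\theta_t\ge\eta$.

**Lemma B.2.** *Conditionally on the past and on agent $t$, we have $\mathbb E[Y_t(h)]\le\frac{c_k}{1-2\eta}\bar\ell_t(h)$.*

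*Proof.* Put $s(z)=(p_t(z)-\eta)/(1-2\eta)$. Then $f_t$ accepts $z$ if and only if $s(z)\ge U_t$. The variable $U_t$ has density $c_k$ on $[\kappa_k,1]$.

*Case $y_t=+1$.* A mistake means that the agent was rejected, so $z_t=x_t$ and $U_t>s(x_t)$. Thus $Y_t(h)=0$ unless $\bar\ell_t(h)=1$ and $s(x_t)<1$. In that case a mistake has probability at most $c_k(1-s(x_t))$. When it occurs, $\psi_t-\eta=(1-2\eta)(1-s(x_t))$. The bound follows.

*Case $y_t=-1$.* If $\bar\ell_t(h)=0$, then $h$ rejects all of $A_t$, and $Y_t(h)=0$. On a mistake we have $z_t\in A_t$, $s(z_t)\ge U_t$ and $\psi_t-\eta=(1-2\eta)s(z_t)$. It therefore suffices to show that
$$\mathbb E\big[\ell_t(f_t)/s(z_t)\big]\le c_k,$$
where the quotient is $0$ when there is no mistake.

For $k=\infty$, the left side is at most $\mathbb E[1/U_t]=c_\infty\int_{1/e}^1d\xi/\xi=c_\infty$.

For finite $k$, let $s_1<\dots<s_r$ be the distinct values of $\min\{s(z),1\}$, over $z\in A_t$, that exceed $s_0:=\kappa_k$. Then $r\le k$. If $U_t>s_r$, there is no mistake. If $U_t\in(s_{i-1},s_i]$, a mistake has $s(z_t)\ge s_i$. So the left side is at most
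$$c_k\sum_{i=1}^r\Big(1-\frac{s_{i-1}}{s_i}\Big).$$
Pad the ratios $s_{i-1}/s_i$ with ones to obtain $k$ numbers. Their product is $s_0/s_r\ge\kappa_k$. By the AM–GM inequality, their sum is at least $k\kappa_k^{1/k}=k-1$. The displayed sum is thus at most $1$. $\square$

Taking expectations in Lemma B.1 and applying Lemma B.2 proves Theorem 4.1. $\square$

### B.2 Remaining Proofs

*Proof of Corollary 4.2.* Use $k=\infty$ and note that $c_\infty/(1-2\eta)\le c_\infty+8\eta$. We show below that $\ln|\mathcal H|$ can be replaced by $\Lambda$ in each case. Then $\eta=\varepsilon/8$ gives the second bound. If $\Lambda\le T/16$, the choice $\eta=\sqrt{\Lambda/T}$ gives the first, since $B\le T$. Otherwise the first bound follows from $M_T\le T$.

In case 1, halfspaces have VC dimension $d+1$. By Sauer's lemma they induce at most $(2^d+1)^{d+1}\le e^\Lambda$ classifiers on the cube.

In case 2, use a grid in $[-1,1]^{d+1}$ with spacing at most $\gamma/(d+1)$ and at most $e^\Lambda$ points. Rounding $\alpha$ to the grid changes each score by at most $\gamma/2$. So the strategic loss of the rounded vector is at most the margin loss of $\alpha$.

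In case 3, we use the following result of [16]. There are at most $(T+1)^L$ experts, each choosing its round-$t$ classifier from $z_1,\dots,z_{t-1}$. For every sequence $z_1,\dots,z_T$ and every $h$ in the class, some expert agrees with $h$ at $z_t$ in every round $t$. Run QUORUM over these experts. Lemma B.1 holds on each run for all experts, including the one that agrees with $h$. That expert's charges equal $Y_t(h)$, to which Lemma B.2 applies unchanged. $\square$

*Proof of Proposition 4.3.* (a) The quorum is $1/2$, so $\psi_t\ge1/2$ on each mistake. If $h$ misclassifies $z_t\in A_t$, then $\ell_t(h)=1$. Hence $Y_t(h)\le2\ell_t(h)/(1-2\eta)$, and Lemma B.1 applies.

(b) Represent the classifiers by weighted vectors in $\mathbb R^{d+1}$. By the centerpoint theorem [17], there is a vector $\alpha_t$ such that every closed halfspace of $\mathbb R^{d+1}$ containing $\alpha_t$ has at least a $1/(d+2)$ fraction of the weight. Deploy $\alpha_t$. If it errs, so does every $\alpha$ with $y_t\langle\alpha-\alpha_t,(z_t,1)\rangle\le0$. Thus $\psi_t\ge1/(d+2)$. Take $\eta=1/(2d+4)$. As in Lemma B.2, $Y_t(h)>0$ implies $\bar\ell_t(h)=1$. So $Y_t(h)\le2(d+2)\bar\ell_t(h)$, and Lemma B.1 applies. $\square$

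## C Appendix for Section 5

### C.1 A Hash Function Close to a Halfspace

Fix integers $q\ge2$ and $K\ge1$, and a number $\beta\in(0,1)$. These will not depend on $d$. For $n\ge1$, let $Z=\{0,1\}^n\times\mathbb Z_q$, with uniform measure $\mu$. A *key* is a vector $w\in\{0,\dots,q-1\}^{n+1}$. It defines
$$g_w(b,i)=\Big(w_0+i+\sum_{l=1}^nw_lb_l\Big)\bmod q.$$
For each $b$, the map $i\mapsto g_w(b,i)$ is a bijection. So for $R\subseteq\mathbb Z_q$, the set $g_w^{-1}(R)$ has measure exactly $|R|/q$. If $R\neq\emptyset$, a uniform element of this set has a uniform $b$.

**Lemma C.1.** *For all $S\subseteq Z$ and $R\subseteq\mathbb Z_q$, a uniformly random key satisfies*
$$\mathbb E_w\Big|\mu\big(S\cap g_w^{-1}(R)\big)-\frac{|R|}q\mu(S)\Big|\le2^{-n/2}.$$

*Proof.* The residues $w_0+\sum_lw_lb_l$, indexed by $b$, are uniform and pairwise independent. Indeed, the difference of two of them contains some $w_l$ with coefficient $\pm1$ and does not involve $w_0$. So $\mu(S\cap g_w^{-1}(R))$ is an average of $2^n$ pairwise independent variables in $[0,1]$. Its mean is $\mu(S)|R|/q$ and its variance is at most $2^{-n}$. $\square$

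Put $D=\lceil q\sqrt{2n\ln(2/\beta)}\rceil$. Define a Boolean vector $\phi(b,i)$ with one coordinate for each pair $(i',I)$, where $i'\in\mathbb Z_q$, $I\subseteq[n]$ and $|I|\le D$. This coordinate equals $\mathbf 1\{i'=i\}\prod_{l\in I}b_l$. The map $\phi$ is injective and never zero. It has at most $q(n+1)^D\le(4qn)^{D+1}$ coordinates.

**Lemma C.2.** *For each key $w$ there is a set of* good *strings $b$, of measure at least $1-\beta$, with the following property. For every $F:\mathbb Z_q\to\{-q,\dots,q\}$ there is an integer vector $\alpha$ with $\|\alpha\|_\infty\le(4qn)^{D+1}$ such that*
$$\langle\alpha,\phi(b,i)\rangle=F(g_w(b,i))\qquad\text{for all good }b\text{ and all }i.$$

*Proof.* Let $\sigma(b)=\sum_lw_lb_l\in[0,qn]$. Call $b$ good if $|\sigma(b)-\mathbb E\sigma|\le D/2$. By Hoeffding's inequality, the other strings have measure at most $2\exp(-D^2/(2nq^2))\le\beta$. Let $\sigma_0$ be the least value of $\sigma$ on good strings. All good strings then have $\sigma(b)\in\{\sigma_0,\dots,\sigma_0+D\}$.

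Fix $i$ and put $F_i(j)=F((w_0+i+j)\bmod q)$. With $\Delta$ the forward difference operator, Newton's interpolating polynomial is
$$P_i(j)=\sum_{s=0}^D\Delta^sF_i(\sigma_0)\binom{j-\sigma_0}{s}.$$
It agrees with $F_i$ on $\{\sigma_0,\dots,\sigma_0+D\}$ and takes integer values at integers. For integers $j\in[0,qn]$, we have $|\Delta^sF_i(\sigma_0)|\le2^sq$ and $|\binom{j-\sigma_0}s|\le(qn)^s$. Hence $|P_i(j)|\le2q(2qn)^D$.

On $\{0,1\}^n$, the function $P_i(\sigma(b))$ is a multilinear polynomial of degree at most $D$. Its coefficient of $\prod_{l\in I}b_l$ is
$$\sum_{J\subseteq I}(-1)^{|I\setminus J|}P_i(\sigma(\mathbf 1_J)).$$
This is an integer of magnitude at most $2q(4qn)^D$. Use it as coordinate $(i,I)$ of $\alpha$. $\square$

**The embedding.** Given a large $d$, take the largest $n$ with $(K+1)(4qn)^{D+1}\le d$. Since $D=O(\sqrt n)$, maximality gives $\ln d=O(\sqrt n\ln n)$. Therefore
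$$n=\Omega\big((\ln d/\ln\ln d)^2\big).\tag{1}$$
Place $K$ copies $\phi_j$ of $\phi$ on disjoint blocks of coordinates of $\{0,1\}^d$. Let $u$ be the unit vector of one further coordinate, and let $o$ be the origin.

Given a function $F_j$ for each block, define
$$h_w(z)=\operatorname{sgn}\big(\langle\alpha,z\rangle+\tfrac12\big).$$
Here $\alpha$ is given by Lemma C.2 on each block, is $-1$ on the coordinate of $u$, and is zero elsewhere. Thus $h_w$ accepts $o$ and rejects $u$. For good $b$, it accepts $\phi_j(b,i)$ if and only if $F_j(g_w(b,i))\ge0$.

### C.2 Ladders

A *rung* is a set of points together with a *marked* subset. We use two kinds.

- The set is a block $\phi_j(Z)$ and the marked subset is $\phi_j(g_w^{-1}(R))$, for a nonempty proper subset $R\subset\mathbb Z_q$. Its *density* is $|R|/q$.
- The set is a single marked point. Its density is $1$.

A *ladder* consists of a label $y$, a home point $x$, and $m$ rungs with densities $\tau_1\le\dots\le\tau_m$. It generates an agent as follows. Draw $V$ uniformly from $[0,1]$, and let $L$ be the largest $j$ with $V\le\tau_1/\tau_j$. Call the agent *strong* if $V\le\tau_1$, and *weak* otherwise. Then
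$$\Pr[L\ge j]=\tau_1/\tau_j,\qquad\Pr[\text{strong}]=\tau_1.$$
Strong agents have $L=m$, and weak agents reach no rung of density $1$. Next draw one point from each of the first $L$ rungs, independently, under one of two laws.

- Under the *null law* $P_0$, each point is uniform on its rung.
- Under the *planted law* $P_w$, a strong agent draws uniformly from the marked points. A weak agent draws uniformly from the unmarked points.

The reach set consists of $x$ followed by these points, with costs increasing in order of first appearance. The agent reports the first misclassified point in this list, or $x$ if there is none. This is adversarial behavior. For $y=-1$ it is also rational behavior.

**Lemma C.3.** *Fix a ladder and any classifier $f$. Let $P_w^f$ and $P_0^f$ be the laws of the report. Then*
$$\mathbb E_w\,\mathrm{TV}(P_w^f,P_0^f)\le m^2q\,2^{-n/2}.$$

*Proof.* If $f$ misclassifies $x$, the two laws coincide, so assume otherwise. Let $\mu_j$ be the uniform measure on rung $j$, let $G_j$ be its marked subset, and let $S_j$ be the set of its points that $f$ misclassifies. Put
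$$s_j=\mu_j(S_j),\qquad e_j=|\mu_j(S_j\cap G_j)-\tau_js_j|.$$
Let $s_j^1$ and $s_j^0$ be the fractions of marked and of unmarked points that lie in $S_j$. If $\tau_j=1$, set both equal to $s_j$. Otherwise $\tau_j$ and $1-\tau_j$ are at least $1/q$. In both cases, $|s_j^1-s_j|\le qe_j$ and $|s_j^0-s_j|\le qe_j$.

Consider the event that the agent stops on rung $j$ at a given point $z\in S_j$. Under $P_0$, its probability is
$$\frac{\tau_1}{\tau_j}\,\mu_j(z)\prod_{i<j}(1-s_i).$$
Under $P_w$, a marked $z$ can come only from a strong agent. The probability is
$$\tau_1\,\frac{\mu_j(z)}{\tau_j}\prod_{i<j}(1-s_i^1).$$
An unmarked $z$ can come only from a weak agent with $L\ge j$. The probability is
$$\Big(\frac{\tau_1}{\tau_j}-\tau_1\Big)\frac{\mu_j(z)}{1-\tau_j}\prod_{i<j}(1-s_i^0)=\frac{\tau_1}{\tau_j}\,\mu_j(z)\prod_{i<j}(1-s_i^0).$$
In each case the planted and null probabilities differ by at most $\mu_j(z)\,q\sum_ie_i$. Summing over $z$ and $j$ gives at most $mq\sum_ie_i$. The only other outcome is that no point is misclassified, and its probabilities differ by at most the same amount. So the total variation distance is at most $mq\sum_ie_i$. Lemma C.1 gives $\mathbb E_we_i\le2^{-n/2}$. $\square$

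A *population* is a mixture of ladders and honest agents. Neither the mixture weights nor the law of the honest agents depends on the key.

**Lemma C.4.** *Consider a population whose ladders have at most $m$ rungs. Suppose that every classifier the learner can deploy has expected loss at least $\lambda$ under $P_0$. Suppose also that, for every key, $h_w$ has expected loss at most $\lambda'$ under $P_w$. Then for every $c\ge0$ and $T$, there is a sequence from the population on which*
$$\mathbb E[M_T]\ge c\cdot\mathrm{OPT}_T+\big(\lambda-c\lambda'-Tm^2q\,2^{-n/2}\big)T,$$
*where $\mathrm{OPT}_T$ refers to any class containing all the $h_w$.*

*Proof.* Draw a uniform key, and then draw agents i.i.d. from $P_w$. Couple this run with a run under $P_0$ that uses the same coins for the learner. As long as the histories agree, couple the next observations maximally.

For a fixed key, the probability that the runs ever differ is at most the sum over rounds of the expected total variation distance at the null run's classifier. The law of the null run does not depend on the key. By Lemma C.3 and convexity of total variation, the runs therefore differ with probability at most $Tm^2q\,2^{-n/2}$, on average over keys.

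The null run has at least $\lambda T$ expected mistakes. The count $M_T\in[0,T]$ is determined by the classifiers and observations. So the planted run has at least $(\lambda-Tm^2q\,2^{-n/2})T$ expected mistakes. It also has $\mathbb E[\mathrm{OPT}_T]\le\lambda'T$. Some key and sequence attain at least the average of $\mathbb E[M_T]-c\cdot\mathrm{OPT}_T$. $\square$

Suppose $\lambda-c\lambda'$ is a positive constant. Then Lemma C.4 gives an additive term $\Omega(T)$ for all $T$ up to a constant multiple of $2^{n/2}$. By (1), this covers $T\le\exp(a(\ln d/\ln\ln d)^2)$ for a small $a>0$ and all large $d$. It remains to construct the populations.

In every ladder below, $h_w$ classifies the home point correctly. It also correctly classifies every unmarked point whose string $b$ is good. It can therefore err only if the agent is strong or draws a string that is not good. Under $P_w$, this gives
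$$\Pr[h_w\text{ errs on the ladder}]\le\tau_1+m\beta.\tag{2}$$

### C.3 Proof of Theorem 5.1

Let $\rho=1-1/k$, $\tau_j=\rho^{k-j}$ for $j\in[k]$, $q=k^{k-1}$ and $K=k-1$. Each $\tau_jq$ is an integer. For $j<k$, put $R_j=\{0,\dots,\tau_jq-1\}$, and let $F_j$ be $0$ on $R_j$ and $-1$ elsewhere.

With probability $1/2$, the agent comes from a ladder with label $-1$ and home $u$. Its rung $j<k$ is block $j$, marked by $R_j$. Its rung $k$ is $\{o\}$. With probability $1/2$, the agent is honest and positive. To draw its point, draw $L$ as in the ladder and take a uniform point of rung $L$. All reach sets have at most $k+1$ points.

*The null loss.* Under $P_0$, the honest point has the same law as the last point on a spammer's list. Suppose $f$ accepts such a point with probability $s$. Then $f$ errs on spammers with probability at least $s$, and on honest agents with probability $1-s$. So we may take $\lambda=1/2$.

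*The planted loss.* The classifier $h_w$ accepts an honest point with probability at least $\mathbb E[\tau_L]-\beta$. Since $\tau_j/\tau_{j+1}=\rho$ and $(k-1)(1-\rho)=\rho$,
$$\mathbb E[\tau_L]=\sum_{j<k}\tau_j\Big(\frac{\tau_1}{\tau_j}-\frac{\tau_1}{\tau_{j+1}}\Big)+\tau_1=\tau_1\rho+\tau_1=\kappa_k+\tau_1.$$
Together with (2), this bounds the loss of $h_w$ by
$$\tfrac12(\tau_1+k\beta)+\tfrac12(1-\kappa_k-\tau_1+\beta)\le\frac1{2c_k}+k\beta=:\lambda'.$$
Since $c<c_k$, a small constant $\beta$ makes $\lambda-c\lambda'$ positive. Lemma C.4 gives the first claim.

For the second claim, take $n=\lfloor\log_qN\rfloor-1$ and $d=(K+1)(4qn)^{D+1}$. The class $\{h_w\}$ has at most $q^{n+1}\le N$ members, and $2^{n/2}=N^{\Omega(1)}$. Lemma C.4 applies again. $\square$

### C.4 Proof of Theorem 5.2

**Part (a).** Let $q=3r$ for an integer $r\ge1$. Use $K=r+1$ blocks, indexed by $j=r,\dots,2r$. Let $F_j$ be $0$ on $R_j=\{0,\dots,j-1\}$ and $-1$ elsewhere. The population has four equally likely parts:

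- an honest negative agent at $u$;
- an honest positive agent at $o$;
- a negative ladder with home $u$, whose rungs are blocks $r,\dots,2r$, marked by the sets $R_j$, followed by $\{o\}$;
- a positive ladder with home $o$, whose rungs are blocks $2r,\dots,r$, marked by the complements of the $R_j$, followed by $\{u\}$.

Both ladders have $\tau_1=1/3$ and $m=r+2$. By (2), we may take $\lambda'=1/6+m\beta$.

Now consider any $f$ under $P_0$. If $f$ accepts $u$ or rejects $o$, its loss is at least $1/2$. Otherwise, draw one uniform point from each block, use these points in both ladders, and condition on them.

- If the point of block $r$ is accepted, the negative ladder causes an error with probability $1$. The positive ladder does so with probability at least $1/3$.
- If no block's point is accepted, the same holds with the ladders exchanged.
- Otherwise, let $j>r$ be the first block whose point is accepted. The point of block $j-1$ is rejected. The two error probabilities sum to at least
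$$\frac rj+\frac r{3r-j+1}\ge\frac{4r}{3r+1}.$$

So we may take $\lambda=r/(3r+1)$. For $c<2$, a large $r$ and then a small $\beta$ make $\lambda-c\lambda'$ positive. Apply Lemma C.4.

**Part (b).** Use one block, with $F(0)=q$ and $F=-1$ elsewhere. Put $\bar x_b=\sum_i\phi(b,i)$. This is a Boolean vector, because the summands have disjoint supports. The population has three equally likely parts:

- an honest positive agent at $o$;
- an honest positive agent at $\bar x_b$, for a uniform $b$;
- a negative ladder with home $u$ and $m=q$ rungs, each equal to the block marked by $R=\{0\}$.

All densities equal $1/q$, so $L=q$ always. For good $b$ we have $\langle\alpha,\bar x_b\rangle=q-(q-1)=1$, so $h_w$ accepts $\bar x_b$. By (2), we may take $\lambda'=1/(3q)+q\beta$.

Let $f$ be a halfspace. If it rejects $o$, its loss is at least $1/3$. Otherwise, let $s$ be the fraction of strings $b$ for which it accepts $\bar x_b$. For each such $b$, it accepts
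$$\frac1q\bar x_b+\Big(1-\frac1q\Big)o=\frac1q\sum_i\phi(b,i),$$
because its acceptance region is convex. Its rejection region is also convex, so it accepts some $\phi(b,i)$. Thus $f$ accepts at least an $s/q$ fraction of the block. Under $P_0$, a spammer succeeds with probability at least
$$1-(1-s/q)^q\ge1-e^{-s}\ge s/2.$$
The loss of $f$ is therefore at least $\frac13(1-s+s/2)\ge\frac16=:\lambda$. Choosing $q>2c$ and then a small $\beta$ makes $\lambda-c\lambda'$ positive. Lemma C.4 completes the proof. $\square$
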